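# Sharp error bounds for the total quasi-steady-state approximation of stochastic Michaelis–Menten kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and KhudaBukhsh proved a functional law of large numbers and a functional central limit theorem for the total quasi-steady-state approximation (tQSSA). Their results hold in one scaling regime, on bounded time intervals, and give no rate in the central limit theorem. We determine the error of the tQSSA up to absolute constants, for all rate constants and copy numbers, in the supremum norm on $[0,\infty)$. With $N$ substrate molecules, the error of the tQSSA curve is of order $\Delta+\sqrt N$, where $\Delta$ is explicit. The optimal coupling error with an explicit one-dimensional diffusion is of order $\Delta+\log N$. We deduce a necessary and sufficient condition for validity of the tQSSA, the exact rate in its central limit theorem, and a two-sided error bound for the deterministic model.

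## 1. Introduction

### 1.1 The model

Consider $\mathsf S+\mathsf E\rightleftharpoons\mathsf C\to\mathsf P+\mathsf E$ with stochastic rate constants $k_1>0$, $k_{-1}\ge0$, $k_2>0$. Let $E\ge1$ be the total number of enzyme molecules, $C_t$ the number of complexes, and $V_t$ the number of substrate molecules, free or bound. The initial values $V_0=N\ge1$ and $0\le C_0\le N\wedge E$ are arbitrary integers. Put

$$\kappa=\frac{k_2}{k_1},\qquad K=\frac{k_{-1}+k_2}{k_1},\qquad p=\frac\kappa K\in(0,1],\qquad A=E+K .$$

Choose the time unit so that $k_2=1$. From the state $(u,c)$, the chain $(V,C)$ has the following transitions.

| Reaction | New state | Rate |
|---|---|---|
| binding | $(u,c+1)$ | $(u-c)(E-c)/\kappa$ |
| unbinding | $(u,c-1)$ | $(1/p-1)c$ |
| catalysis | $(u-1,c-1)$ | $c$ |

We call the last two reactions *dissociations*.

For real $u\ge0$, let $h(u)<r(u)$ be the roots in $c$ of $(u-c)(E-c)=Kc$:

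$$h,r=\frac{u+A\mp D(u)}2,\qquad D(u)=\sqrt{(u-E+K)^2+4EK}.$$

The tQSSA is the solution of

$$\dot v=-h(v),\qquad v(0)=N.$$

### 1.2 Previous results

Ganguly and KhudaBukhsh [1] study the scaling of [2], in which $N,E\asymp n$, $k_1,k_2\asymp1$ and $k_{-1}\asymp n$. They prove that $V/n$ converges on bounded intervals to the tQSSA, with Gaussian fluctuations of order $n^{-1/2}$. To my knowledge this is the strongest previous result for the stochastic tQSSA.

In the standard QSSA scaling, where $E$ is fixed, a law of large numbers and a central limit theorem are known [3, 4, 5]. Kurtz [6] proved diffusion approximations with logarithmic error for density-dependent chains. Those concern unreduced networks, and their constants depend on the rates and the time horizon.

Reduced noise coefficients have been derived through the linear noise approximation [7, 8]. The recent work [9] proves a reduction criterion for first-order networks and discusses the Michaelis–Menten network in that approximation.

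For the deterministic model, small parameters for the tQSSA were proposed in [10, 11], and upper error bounds were obtained in [12]. The approximation is not valid for all parameters [13]. I know of no matching upper and lower bounds over the whole parameter space, for either model.

### 1.3 New results

Define

$$H=\max\{C_0,h(N)\},\qquad \boxed{\ \Delta=\kappa\log\frac{E+K}{E+K-H}\ },\qquad L=\log(N+2).$$

Write $\|x\|=\sup_{t\ge0}|x_t|$. Let $\mathcal W(U,U')$ be the infimum of $\mathbb E\|U-U'\|$ over all couplings of the processes $U,U'$. Unless stated otherwise, $\lesssim$ and $\asymp$ hide **absolute** constants.

**Theorem 1.** For all parameters and initial values,

$$\mathbb E\|V-v\|\asymp\Delta+\sqrt N .$$

Next put $q(u)=K/D(u)$ and $\rho=1-2pq(1-q)$. Let $X$ be the diffusion

$$dX=-h(X)\,dt+\sqrt{\rho(X)h(X)}\,dW,\qquad X_0=N,$$

absorbed at $0$.

**Theorem 2.** For all parameters and initial values,

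$$\mathcal W(V,X)\asymp\Delta+L .$$

Let $G$ be the Gaussian process

$$dG=-h'(v)G\,dt+\sqrt{\rho(v)h(v)}\,dW,\qquad G_0=0.$$

**Theorem 3.** If $N\le\Lambda\sqrt{KA}$, then $\mathcal W(V-v,G)\asymp\Delta+L$, with constants depending only on $\Lambda$.

**Corollary 4.**

(a) Along any sequence of models, $\|V-v\|/N\to0$ in probability if and only if $N\to\infty$ and $\Delta/N\to0$.

(b) Let $k_1=\kappa_1s_n/n$ and $k_{-1}=\kappa_{-1}s_n$, with $\kappa_1,\kappa_{-1}>0$ fixed and $s_n\ge1$. Suppose $N/n\to x>0$ and $E/n\to e>0$. Then, with constants independent of $n$,

$$\frac{\mathbb E\|V-v\|}{n}\asymp\frac1{s_n}+\frac1{\sqrt n},\qquad
\mathcal W\Big(\frac{V-v}{\sqrt n},\frac G{\sqrt n}\Big)\asymp\frac{\sqrt n}{s_n}+\frac{\log n}{\sqrt n}.$$

(c) Allow real $N,E>0$ and $C_0\in[0,N\wedge E]$. The solution of the mass-action equations

$$\dot u=-c,\qquad \kappa\dot c=(u-c)(E-c)-Kc,\qquad (u,c)(0)=(N,C_0),$$

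satisfies $\|u-v\|\asymp\Delta$.

The regime of [1] is $s_n=n$. There, part (b) gives the exact rate $n^{-1/2}\log n$ in the central limit theorem, on the whole half-line. It also shows that the Gaussian approximation holds in $\mathcal W$ precisely when $s_n/\sqrt n\to\infty$. Section 8 recovers the limit equation of [1] and corrects its drift.

Theorem 3 also covers the standard QSSA scaling, where $E$ is fixed and $N,K,\kappa\asymp n$. There $\Delta\le E$, so the exact rate is again $n^{-1/2}\log n$.

Part (c) shows that the relative error is not in general of the order of Tzafriri's parameter $\kappa h(N)/(ND(N))$ [11]. For example, if $k_{-1}=0$ and $K\ll E=N$, that parameter is of order $\sqrt{K/E}$. The true relative error is of order $(K/E)\log(E/K)$.

**Method.** We use a discrete version of the logarithmic corrector in [1]. Two observations make it effective for all parameters:

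- Its discretisation error amounts to shifting $V$ by at most two molecules.
- Its contribution along each edge $\{j,j+1\}$ is an alternating sum with monotone terms.

We then compare $V$ and $X$ at their hitting times of integer levels. This reduces the coupling problem to sums of independent variables, where we use Sakhanenko's extension [14] of the Komlós–Major–Tusnády theorem.

## 2. The corrector and the upper bound in Theorem 1

### 2.1 Elementary facts

The function $D$ is convex and $|D'|<1$. Hence $h$ and $r$ are increasing, and $h$ is concave with $h(0)=0$. From the quadratic equation, $h+r=u+A$ and $hr=Eu$, and

$$0\le h\le u\wedge E,\qquad r\ge (u\vee E)+K,\qquad \frac{Eu}{u+A}\le h\le\frac{Eu}A,\qquad D^2\ge KA, \tag{2.1}$$

$$(r-u)(r-E)=Kr,\qquad (E-h)(r-E)=KE,\qquad h'=\frac{E-h}{D}. \tag{2.2}$$

For $0\le x\le E$, put $\Phi(x)=\kappa\log\frac A{A-x}$. Then $\kappa/A\le\Phi'\le p$, so

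$$\Phi(x)\ge\kappa x/A,\qquad \Delta=\Phi(H)\le H\le N\wedge E. \tag{2.3}$$

The chain is finite and is absorbed at $(0,0)$, so its martingales used below are bounded in $L^2$. Let $T_u$ be the first time that $V=u$. Thus $0=T_N<\dots<T_0$. Exactly one catalysis occurs at each level $u\ge1$. By compensation, for any function $g$,

$$\mathbb E\int_{T_u}^{T_{u-1}}C_t\,g(C_t)\,dt=\mathbb E\,g(C_{T_{u-1}}+1). \tag{2.4}$$

In particular, the expected number of dissociations after $T_u$ is $u/p$. The number of bindings after $T_u$ is at most the number of dissociations, because $C$ ends at zero.

We repeatedly use the following *barrier principle*. If $z$ is locally absolutely continuous, $z_0=0$, and $z\dot z\le0$ almost everywhere on $\{|z|>a\}$, then $\|z\|\le a$.

### 2.2 A decomposition of $V$

Define

$$w(u,j)=\frac\kappa{r(u)-j},\qquad F(u,c)=\sum_{j=0}^{c-1}w(u,j),$$

$$\Psi_t=\sum_{0<s\le t}w(V_{s-},C_{s-}\wedge C_s)\,(C_s-C_{s-}).$$

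For $j\le E$ we have $0<w(u,j)\le\kappa/(A-j)\le p$. Since $(u-c)(E-c)=Kc+(h-c)(r-c)$, the drift of $\Psi$ at $(u,c)$ is

$$\frac{(u-c)(E-c)}{r-c}-\frac{Kc}{r-c+1}=h-c+R,\qquad R=\frac{Kc}{(r-c)(r-c+1)}. \tag{2.5}$$

**Lemma 5.** For $0\le c\le u\wedge E$, we have $0\le R\le c/r(u)\le1$ and $R\le h(u+2)-h(u)$.

*Proof.* The first assertion follows from $(r-c)^2\ge(r-u)(r-E)=Kr$.

Put $s=r(u)-E$ and $a=h(u+2)-h(u)$. If $a\ge1$, the second assertion follows from the first. Otherwise use $r(u+2)-E=s+2-a$ and (2.2):

$$a=KE\Big(\frac1s-\frac1{s+2-a}\Big)\ge\frac{KE}{s(s+1)}\ge R.\qquad\square$$

The drift of $V$ is $-C$. Therefore

$$V_t=N-I_t+\Psi_t+M_t,\qquad I_t=\int_0^t\big(h(V_s)+R_s\big)\,ds=\int_0^th(V_s+\xi_s)\,ds, \tag{2.6}$$

where $0\le\xi_s\le2$ and $M$ is a martingale with $M_0=0$. The jumps of $M$ have size at most $1$ at catalyses and at most $p$ at the other reactions. Counting reactions gives

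$$\mathbb E(M_\infty-M_{T_u})^2\le u+p^2\cdot\frac{2u}p\le3u. \tag{2.7}$$

**Lemma 6.** Let $C^*=\max_tC_t$.

1. $\|\Psi\|\le\Phi(C^*)$ and $|\Psi_\infty-\Psi_{T_u}|\le u$.
2. $\Psi_t-F(V_t,C_t)$ is nonincreasing in $t$.
3. $\mathbb E\,\Phi(C^*)^2\lesssim(\Delta+L)^2$.

*Proof.* (1) Successive crossings of the edge $\{j,j+1\}$ by $C$ alternate in direction. Their weights $w(V_{s-},j)$ are nondecreasing in time, because $V$ decreases and $r$ is increasing. An alternating sum of monotone positive terms is bounded in absolute value by its largest term. Hence

$$\|\Psi\|\le\sum_{j<C^*}\frac\kappa{A-j}\le\Phi(C^*).$$

After $T_u$ only edges with $j<u$ are crossed, and each contributes at most $1$.

(2) Bindings and unbindings leave $\Psi-F$ unchanged. A catalysis from $(u,c)$ changes it by $F(u,c-1)-F(u-1,c-1)\le0$.

(3) Put $H'=2HE/(E+H)\in[H,E]$ and $m=\lceil H'\rceil$. Then

$$\frac{E-H'}{H'}=\frac{E-H}{2H},\qquad \frac{H'}{A-H'}\le\frac{2H}{A-H}.$$

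Since $\Phi(x)=\kappa\log(1+\frac x{A-x})$, the second relation gives $\Phi(H')\le2\Delta$. Thus

$$\Phi(C^*)\le2\Delta+1+p(C^*-m)_+ .$$

Because $h(N)\le H\le r(N)$, we have $(N-H)(E-H)\le KH$. When $C=j\ge m$, the ratio of the binding rate to the dissociation rate is therefore

$$\frac{(V-j)(E-j)}{Kj}\le\frac{(N-H)(E-H)}{2KH}\le\frac12 .$$

Let $d_j$ be the expected number of jumps of $C$ from $j$ to $j-1$. For $j\ge m\ge C_0$, the edge $\{j,j+1\}$ is crossed equally often in both directions. So $d_{j+1}\le d_j/2$. Also $d_m\le N/p$. Consequently

$$\mathbb P(C^*\ge m+i)\le d_{m+i}\le2^{-i}N/p.$$

For $y\ge2$ this gives

$$\mathbb P\big(p(C^*-m)\ge y\big)\le Np^{-1}2^{-y/p}\le N2^{-y},$$

and (3) follows. $\square$

**Upper bound in Theorem 1.** Put $z=I-\int_0^\cdot h(v)\,ds$. Then $V-v=-z+\Psi+M$. The derivative $\dot z=h(V+\xi)-h(v)$ has the sign of $-z+\Psi+M+\xi$. The barrier principle gives

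$$\|V-v\|\le2\|\Psi\|+2\|M\|+2.$$

Lemma 6, (2.7) and Doob's inequality now give $\mathbb E\|V-v\|\lesssim\Delta+\sqrt N$. $\square$

## 3. The diffusion

By (2.1), $0<q\le1$. The function $q$ is unimodal because $D$ is convex. Since $|\rho'|\le2|q'|$,

$$\tfrac12\le\rho\le1,\qquad \int_0^\infty|\rho'|\le4,\qquad |\rho'|\le2/D. \tag{3.1}$$

Let $Y$ solve

$$dY_l=-dl+\sqrt{\rho(Y_l)}\,d\widehat W_l,\qquad Y_0=N,$$

until it hits zero. Let $\ell_u$ be its hitting time of $u$. By the standard time change,

$$X_t=Y_{J_t},\qquad J_t=\int_0^th(X_s)\,ds,\qquad J_\infty=\ell_0 .$$

Let $Z_l=Y_l-N+l$ be the martingale part of $Y$, stopped at $\ell_0$. For integers $1\le u\le N$, put

$$\tau_u=\ell_{u-1}-\ell_u,\qquad \Omega_u=\sup_{\ell_u\le l\le\ell_0}\Big(|Z_l-Z_{\ell_u}|-\tfrac12(l-\ell_u)\Big),\qquad \Xi=2+4\max_u\Omega_u .$$

Since $\rho\le1$, the exponential martingale inequality gives $\mathbb P(\Omega_u>x)\le2e^{-x}$. Hence $\mathbb E\,\Xi\lesssim L$. From the definitions,

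$$\tau_u\le2+2\Omega_u,\qquad Y_l\le u+\Omega_u\quad(l\ge\ell_u). \tag{3.2}$$

If $l\in[\ell_u,\ell_{u-1}]$ and $l'\ge l$, then $|Z_{l'}-Z_l|\le\frac12(l'-l)+\tau_u+2\Omega_u$. Thus, for all $l,l'\in[0,\ell_0]$,

$$|Y_{l'}-Y_l+l'-l|\le\tfrac12|l'-l|+\Xi,\qquad\text{and so}\qquad |l'-l|\le2\big(|Y_{l'}-Y_l|+\Xi\big). \tag{3.3}$$

The $\tau_u$ are independent by the strong Markov property. They have uniformly exponential tails by (3.2). Since $\tau_u-1=Z_{\ell_{u-1}}-Z_{\ell_u}$,

$$\mathbb E\tau_u=1,\qquad \hat\rho_u:=\operatorname{Var}\tau_u=\mathbb E\int_{\ell_u}^{\ell_{u-1}}\rho(Y_l)\,dl\in[\tfrac12,1].$$

By (3.2) and Cauchy–Schwarz,

$$|\hat\rho_u-\rho(u)|\le\mathbb E\Big[\tau_u\int_{u-1}^{u+\Omega_u}|\rho'|\Big]\lesssim\int_{u-1}^\infty|\rho'(x)|\,e^{-(x-u)/2}\,dx.$$

Summing and using (3.1), we obtain

$$\sum_{u=1}^N|\hat\rho_u-\rho(u)|\lesssim1. \tag{3.4}$$

Finally, the barrier principle applied to $J-\int_0^\cdot h(v)\,ds$ gives $\|X-v\|\le2\|Z\|$. Since $\mathbb E\ell_0=N$, Doob's inequality yields

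$$\mathbb E\|X-v\|^2\le16N. \tag{3.5}$$

## 4. The upper bound in Theorem 2

**Lemma 7.** The chain can be constructed together with independent centred variables $\zeta_1,\dots,\zeta_N$ such that $\operatorname{Var}\zeta_u=\rho(u)$, $\mathbb Ee^{|\zeta_u|/2}\le4$, and

$$\mathbb E\max_{0\le u\le N}\Big|M_{T_u}-\sum_{j>u}\zeta_j\Big|\lesssim\Delta+L.$$

*Proof.* Put

$$\bar w(u)=\kappa/D(u)=pq(u),\qquad \theta=\sqrt{K/A}\le1,\qquad \omega=p\theta.$$

The function $\bar w$ is unimodal and bounded by $\omega$. Summation by parts gives, for any sequence $(x_j)$,

$$\Big|\sum_{j=u+1}^N\bar w(j)(x_{j-1}-x_j)\Big|\le2\omega\max_j|x_j|. \tag{4.1}$$

By (2.3),

$$\omega^2C^*\le\omega\theta C^*=\kappa C^*/A\le\Phi(C^*). \tag{4.2}$$

*Step 1: removing $C$ from the weights.* Let $B,O,P$ count bindings, dissociations and catalyses. A tilde denotes the compensated process. Then

$$M=-\tilde P-\int w(V_-,C_-)\,d\tilde B+\int w(V_-,C_--1)\,d\tilde O .$$

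Define $\bar M$ by replacing both weights by $\bar w(V_-)$. We have

$$w(u,j)-\bar w(u)=\frac{\kappa(j-h)}{(r-j)D}.$$

Therefore

$$\begin{aligned}
\frac d{dt}\langle M-\bar M\rangle&=\frac\kappa{D^2}\Big[\frac{(V-C)(E-C)}{(r-C)^2}(C-h)^2+\frac{KC}{(r-C+1)^2}(C-1-h)^2\Big]\\
&\le3\omega\frac{(C-h)^2}D+2R .
\end{aligned}$$

Here the first fraction in the bracket is at most $1$, the second is at most $R\le1$, and $\kappa/D^2\le1$.

The process $\bar\Psi=\int\bar w(V_-)\,dC$ has drift $(h-C)(r-C)/D=h-C+(C-h)^2/D$. Comparing with (2.5),

$$\mathbb E\int_0^\infty\frac{(C-h)^2}D\,dt=\mathbb E(\bar\Psi_\infty-\Psi_\infty)+\mathbb E\int_0^\infty R\,dt.$$

By (4.1), $|\bar\Psi_\infty|\le2\omega C^*$. By Lemma 5, (2.4) and $r(u)\ge u$,

$$\mathbb E\int_0^\infty R\,dt\le\sum_{u=1}^N\frac1{r(u)}\lesssim L.$$

Lemma 6 and (4.2) now give $\mathbb E\langle M-\bar M\rangle_\infty\lesssim\Delta+L$. Hence $\mathbb E\|M-\bar M\|\lesssim\sqrt{\Delta+L}\le\Delta+L$.

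*Step 2: the independent variables.* Use the random time-change construction [15, Chapter 6]. Take independent unit Poisson processes $\Pi,\Pi'$ with arrival times $\Gamma_i,\Gamma_i'$, where $\Gamma_0=\Gamma'_0=0$, and set

$$B_t=\Pi(\beta_t),\qquad \beta_t=\frac1\kappa\int_0^t(V-C)(E-C)\,ds,\qquad O_t=\Pi'\Big(\frac1p\int_0^tC\,ds\Big).$$

An independent Bernoulli($p$) sequence decides which dissociations are catalyses. Let $n_u$ be the index of its $(N-u)$-th success, with $n_N=0$. Then $O_{T_u}=n_u$ and $\int_0^{T_u}C\,ds=p\Gamma'_{n_u}$. Define

$$a_u=p(\Gamma_{n_{u-1}}-\Gamma_{n_u}),\qquad a'_u=p(\Gamma'_{n_{u-1}}-\Gamma'_{n_u}),$$

$$\zeta_u=q(u)a_u+(1-q(u))a'_u-1 .$$

The gaps $g_u=n_{u-1}-n_u$ are independent geometric variables with mean $1/p$. So the pairs $(a_u,a_u')$ are i.i.d., each coordinate is exponential with mean $1$, and their covariance is $p^2\operatorname{Var}g_u=1-p$. Thus $\zeta_u$ is centred with variance $1-2pq(1-q)=\rho(u)$. By convexity, $\mathbb Ee^{|\zeta_u|/2}\le2e^{1/2}<4$.

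Put $S_i=i-\Gamma_i$ and $\varepsilon_u=\tilde B_{T_u}-S_{n_u}$. Over $(T_u,T_{u-1}]$, the increments of $\tilde P$, $\tilde O$ and $\tilde B$ are respectively

$$1-a'_u,\qquad g_u-a'_u/p,\qquad g_u-a_u/p+\varepsilon_{u-1}-\varepsilon_u.$$

The increment of $\bar M$ is therefore $\zeta_u-\bar w(u)(\varepsilon_{u-1}-\varepsilon_u)$. By (4.1), it remains to prove $\mathbb E\max_u\omega|\varepsilon_u|\lesssim\Delta+L$.

*Step 3: the remainder.* The number $b=B_{T_u}=n_u+C_{T_u}-C_0$ satisfies $|b-n_u|\le C^*$ and $\Gamma_b\le\beta_{T_u}<\Gamma_{b+1}$. Hence $S_{b+1}-1<\tilde B_{T_u}\le S_b$. It follows that

$$|\varepsilon_u|\le1+\theta(C^*+1)+\Theta_u/\theta,\qquad \Theta_u=\sup_{i\ge0}\big(\theta|S_i-S_{n_u}|-\theta^2|i-n_u|\big).$$

The walk $S$ is independent of $n_u$, and $\mathbb Ee^{sS_1}\le e^{s^2}$ for $|s|\le\frac12$. Apply the exponential supermartingale inequality with $s=\pm\theta/2$, forwards and backwards from $n_u$. This gives $\mathbb P(\Theta_u>x)\le4e^{-x/2}$, so $\mathbb E\max_u\Theta_u\lesssim L$.

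By (4.2), $\omega|\varepsilon_u|\le2+\Phi(C^*)+\Theta_u$. Lemma 6 completes the proof. $\square$

We use the following result.

**Sakhanenko's theorem [14].** Let $\chi_1,\dots,\chi_N$ be independent and centred. Suppose that, for some $\lambda>0$ and all $j$, $\lambda\mathbb E|\chi_j|^3e^{\lambda|\chi_j|}\le\mathbb E\chi_j^2$. Then they can be coupled with independent centred normal variables $\chi_j'$ of the same variances so that

$$\mathbb E\exp\Big(c_0\lambda\max_i\Big|\sum_{j\le i}(\chi_j-\chi_j')\Big|\Big)\le1+\lambda\Big(\sum_j\mathbb E\chi_j^2\Big)^{1/2},$$

where $c_0>0$ is absolute.

**Upper bound in Theorem 2.** Both $(\zeta_u)$ and $(\tau_u-1)$, listed from $u=N$ down to $u=1$, satisfy the hypothesis with an absolute $\lambda$. By Jensen's inequality, each partial sum process can be coupled with its Gaussian counterpart with expected maximal error $O(L)$.

Build the two Gaussian walks from the same standard normal variables. By (3.4), their difference is a martingale with variance $O(1)$. Gluing these couplings, we obtain a coupling of the chain and $Y$ with

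$$\mathbb E\max_u\Big|\sum_{j>u}\big(\zeta_j-(\tau_j-1)\big)\Big|\lesssim L.$$

Now

$$I_{T_u}=N-u+\Psi_{T_u}+M_{T_u},\qquad \ell_u=N-u+\sum_{j>u}(\tau_j-1).$$

Lemmas 6 and 7 show that $\eta=\max_u|I_{T_u}-\ell_u|$ satisfies $\mathbb E\eta\lesssim\Delta+L$.

Fix $t$ and let $u=V_t$. If $u\ge1$, monotonicity of $I$ gives an $l\in[\ell_u,\ell_{u-1}]$ with $|I_t-l|\le\eta$. By (3.2), $|Y_l-V_t|\le\Xi$. If $u=0$, both bounds hold with $l=\ell_0$.

Put $z=I-J$. Applying (3.3) to $l$ and $J_t$ gives

$$|V_t-X_t+z_t|\le\tfrac12|z_t|+\tfrac32\eta+2\Xi .$$

Since $\dot z$ has the sign of $V+\xi-X$, the barrier principle gives $\|z\|\le3\eta+4\Xi+4$. Hence $\|V-X\|\lesssim\eta+\Xi$. Taking expectations finishes the proof. $\square$

## 5. The lower bound in Theorem 2

Fix any coupling of $V$ and $X$, and extend it to include $C$ and $Y$. Put $\delta=\|V-X\|$ and $d=\mathbb E\delta$.

### Step 1: $d\gtrsim L$

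Since $V$ jumps and $X$ is continuous, $\delta\ge\frac12$.

Because $\rho\ge\frac12$, the process $e^{4Y}$ is a local submartingale. Let $\pi$ be the probability that $Y$, started at $u$, reaches $u+x$ before $u-1$. Optional stopping gives $1\le\pi e^{4x}+e^{-4}$. With $x=\frac14\log N$, we get $\pi\ge1/(2N)$.

These events are independent for $u=1,\dots,N$. So with probability at least $1-e^{-1/2}$, the path $X$ rises by $x$ over some interval. Since $V$ is nonincreasing, this forces $\delta\ge x/2$. Hence $d\gtrsim L$.

### Step 2: a good coupling makes the mean corrector small

Put $\psi(u)=\mathbb E\Psi_{T_u}=\mathbb E(I_{T_u}-\ell_u)$ and $N'=N\wedge A$. We claim that, for an absolute constant $c_1$ and integers $1\le u\le N'$,

$$|\psi(u)|\le c_1\,d\,N'/u. \tag{5.1}$$

Let $\delta'=\delta+2$ and $m=N\wedge\lceil2\delta'\rceil$. We first show that, pathwise,

$$|I_{T_u}-\ell_u|\lesssim(\delta+\Xi)\,h(N)/h(u)\qquad(m\le u\le N). \tag{5.2}$$

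This is trivial for $u=N$, so assume $2\delta'\le u<N$. For $t\le T_u$, we have $X_t\ge u/2$. Also $X_t$ and $V_t+\xi_t$ lie in $[0,2N]$ and differ by at most $\delta'$. Thus

$$|I_{T_u}-J_{T_u}|\le\int_0^{2N}h'(x)\,\operatorname{Leb}\{t\le T_u:|X_t-x|\le\delta'\}\,dx.$$

On the set in braces, $\dot J\ge h(u/2)\ge h(u)/2$. By (3.3), the values of $J$ on that set lie in an interval of length $2(2\delta'+\Xi)$. So the set has measure at most $4(2\delta'+\Xi)/h(u)$.

Moreover $h(2N)\le2h(N)$, and (3.3) gives $|J_{T_u}-\ell_u|\le2(\delta+\Xi)$. This proves (5.2).

For $u<m$, monotonicity gives

$$|I_{T_u}-\ell_u|\le|I_{T_m}-\ell_m|+(I_\infty-I_{T_m})+(\ell_0-\ell_m).$$

The last term is at most $2(m+\Xi)$ by (3.3). For the middle term, let $\mathcal D=\{2^i\wedge N:i\ge0\}$ and

$$\Xi'=\sum_{n\in\mathcal D}\frac{(M_\infty-M_{T_n})^2}n.$$

By (2.7), $\mathbb E\,\Xi'\lesssim L$. Choose $n\in\mathcal D\cap[m,2m]$. By (2.6), Lemma 6(1) and $|x|\le n+x^2/n$,

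$$I_\infty-I_{T_m}\le I_\infty-I_{T_n}\le3n+\Xi'.$$

Since $m\le2\delta+5$, we conclude that for every $1\le u\le N$,

$$|I_{T_u}-\ell_u|\lesssim(\delta+\Xi+\Xi')\,h(N)/h(u).$$

By (2.1),

$$h(N)\le\frac{EN'}A,\qquad h(u)\ge\frac{Eu}{2A}\quad(0\le u\le N'). \tag{5.3}$$

Taking expectations and using Step 1 proves (5.1).

### Step 3: the corrector is large at some level

Suppose that the bound $d\gtrsim\Delta$ fails. Then there is a sequence of models and couplings with $d/\Delta\to0$. All limits in the rest of this section are along this sequence or its subsequences. By Step 1 and (2.3),

$$L=o(\Delta),\qquad N'\ge H\ge\Delta\to\infty .$$

Put $f(u)=\mathbb EF(u,C_{T_u})$ and $\gamma(u)=\mathbb EC_{T_u}$. Lemma 6(2) gives

$$f(u_1)-f(u_2)\le\psi(u_1)-\psi(u_2)\qquad(u_1\ge u_2). \tag{5.4}$$

For integers $a<b$, write $\mu(g)=\mathbb E\int_{T_b}^{T_a}g\,dt$. By (2.4),

$$\mu(C)=b-a,\qquad \mu\big(C(C-1)\big)=\sum_{u=a}^{b-1}\gamma(u). \tag{5.5}$$

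If $N'/4\le a<b\le N'$, then (2.6) and (5.1) give

$$h(a)\mu(1)\le\mathbb E(I_{T_a}-I_{T_b})\le b-a+8c_1d.$$

Since $\mu(C^2)\ge\mu(C)^2/\mu(1)$, some integer $u\in[a,b)$ satisfies

$$\gamma(u)+1\ge h(a)\,\frac{b-a}{b-a+8c_1d}. \tag{5.6}$$

We now find integers $u_1\in[N'/4,N']$ with

$$\liminf f(u_1)/\Delta>0. \tag{5.7}$$

Write $y=A/(A-H)$, so that $\Delta=\kappa\log y$. Passing to a subsequence, either $y$ is bounded or $y\to\infty$.

*Case 1: $y$ is bounded.* Here $\Delta\le\kappa(y-1)=y\kappa H/A$. For $u\le N'$, we have $r(u)\le2A$ and thus $f(u)\ge\kappa\gamma(u)/(2A)$. It suffices to find $u_1$ with $\gamma(u_1)\gtrsim H$.

If $N\le A$ and $H=C_0$, take $u_1=N$. Otherwise $H\le EN'/A$. Apply (5.6) with $a=\lceil N'/4\rceil$ and $b=\lfloor N'\rfloor$. By (5.3), it gives $\gamma(u_1)\ge(\frac18-o(1))H$.

*Case 2: $y\to\infty$.* Now $H\sim N'\sim A$ and $\kappa\le K\le A-H=A/y$. Put $s=A/\sqrt y$. Then $s=o(A)$ and $\Delta/s\le(\log y)/\sqrt y$. In particular $s\to\infty$. For $u\le H$,

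$$(u-h(u))^2\le(u-h(u))(E-h(u))=Kh(u)\le s^2 .$$

Hence $h(u)\ge u-s$ and $r(u)\le A+s$.

Apply (5.6) with $b=\lfloor H\rfloor$ and $a=b-\lceil s\rceil$. Since $h(a)\ge A-O(s)$ and $d\le\Delta$ eventually, we get $\gamma(u_1)\ge A-O(s\log y)$. Next,

$$F(u,c)\ge\kappa\log\frac{r(u)+1}{r(u)+1-c},$$

and the right side is convex in $c$. Jensen's inequality gives

$$f(u_1)\ge\kappa\Big(\log\frac A{s\log y}-O(1)\Big)=\big(\tfrac12-o(1)\big)\Delta .$$

This proves (5.7).

### Step 4: the corrector is small at a lower level

Pass to a further subsequence on which $\Delta/N'$ converges. Fix $\epsilon\in(0,\frac1{10})$. We find integers $u_2\le N'/4$ with

$$\liminf u_2/N'>0,\qquad \limsup f(u_2)/\Delta\le8\epsilon. \tag{5.8}$$

If $\lim\Delta/N'>0$, take $u_2=\lfloor\epsilon\Delta\rfloor$. This works because $f(u)\le u$.

If $\Delta/N'\to0$, put $a=\lceil\epsilon N'\rceil$ and $b=2a$. The drift of $C(C-1)/2$ is

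$$\kappa^{-1}C\big[(V-C)(E-C)-K(C-1)\big]\le\kappa^{-1}C\big[EV-A(C-1)\big].$$

Integrate over $[T_b,T_a]$ and use (5.5). This gives

$$A\sum_{u=a}^{b-1}\gamma(u)\le Eab+\frac\kappa2\,\mathbb E(C^*)^2 .$$

Let $u_2$ minimise $\gamma$ on $\{a,\dots,b-1\}$. Since $C_{T_{u_2}}\le u_2\le A/2$, we have $f(u_2)\le2\kappa\gamma(u_2)/A$. By (2.3),

$$f(u_2)\le\frac{2\kappa Eb}{A^2}+\frac{\mathbb E\,\Phi(C^*)^2}a .$$

By (2.3) and (5.3), $\Delta\ge\kappa EN'/(2A^2)$. So the first term is at most $(8\epsilon+o(1))\Delta$. By Lemma 6(3), the second is $O(\Delta^2/(\epsilon N'))=o(\Delta)$. This proves (5.8).

Choose $\epsilon$ so that $8\epsilon$ is smaller than the lower limit in (5.7). The left side of (5.4) is then eventually at least a positive multiple of $\Delta$. By (5.1), its right side is $O(d)=o(\Delta)$. This contradiction proves $d\gtrsim\Delta$. Together with Step 1, it completes the proof of Theorem 2. $\square$

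## 6. The lower bound in Theorem 1

Theorem 2 and (3.5) give $\mathbb E\|V-v\|\ge c_2\Delta-4\sqrt N$ for an absolute $c_2>0$. It therefore suffices to prove $\mathbb E\|V-v\|\gtrsim\sqrt N$ when $\Delta\le8\sqrt N/c_2$. Since $\|V-v\|\ge\frac12$, we may assume that $N$ exceeds any fixed absolute constant.

We perturb the law slightly, in the spirit of [16]. Let $s=\lambda/\sqrt N\le1$, with $\lambda$ chosen below. Let $\mathbb Q$ be the law of the chain whose catalysis rate is multiplied by $1+s$ and whose binding rate is multiplied by $1+ps$.

This leaves $K$, $h$ and $H$ unchanged. It multiplies $\kappa$, $p$ and $\Delta$ by $(1+s)/(1+ps)\in[1,2]$. The new tQSSA curve is $v^s(t)=v((1+s)t)$. By the upper bound in Theorem 1, the event

$$\mathcal A=\{\|V-v^s\|\le c_3\sqrt N\}$$

has $\mathbb Q(\mathcal A)\ge\frac12$, where $c_3$ is absolute and independent of $\lambda$.

Suppose a reaction rate is multiplied by $1+x$ with $x\ge0$, and that reaction fires $\nu$ times on average under $\mathbb Q$. Its contribution to the relative entropy is $\nu[\log(1+x)-x/(1+x)]\le\nu x^2/2$. Hence

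$$\operatorname{KL}(\mathbb Q\,|\,\mathbb P)\le\frac{Ns^2}2+\frac Np\cdot\frac{p^2s^2}2\le\lambda^2 .$$

The entropy inequality

$$\mathbb Q(\mathcal A)\log\frac1{\mathbb P(\mathcal A)}\le\operatorname{KL}(\mathbb Q\,|\,\mathbb P)+\log2$$

now gives $\mathbb P(\mathcal A)\ge\frac14e^{-2\lambda^2}$.

Choose $t$ with $v^s(t)=N/2$. Then $t\ge N/(4h(N))$, and

$$v(t)-v^s(t)\ge st\,h(N/2)\ge sN/8=\lambda\sqrt N/8 .$$

Take $\lambda=8(c_3+1)$. On $\mathcal A$ we then have $\|V-v\|\ge\sqrt N$, which proves the bound. $\square$

## 7. Proof of Theorem 3

In this section, constants may depend on $\Lambda$. Drive $X$ and $G$ by the same Brownian motion. We prove

$$\mathbb E\|X-v-G\|\lesssim\sqrt L. \tag{7.1}$$

This suffices. With Theorem 2, it gives the upper bound, and also the lower bound once $\Delta+L$ exceeds a constant. In the remaining case use $\mathcal W(V-v,G)\ge\frac12$, which holds because $G$ is continuous.

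By (2.1), $D\ge N/\Lambda$. By (2.2),

$$|(\log h')'|=\frac{1+D'}D\le\frac{2\Lambda}N.$$

Rescale time so that $h$ is replaced by $g=h/h'(0)$, and put $\sigma^2=\rho g$. On $[0,2N]$, using (3.1),

$$e^{-4\Lambda}\le g'\le1,\qquad |g''|\lesssim1/N,\qquad |(\sigma^2)'|\lesssim1 .$$

Put $y=X-v$. Let $\tau$ be the first time that $|y|\ge N\min\{1,1/(8\Lambda)\}$. Before $\tau$,

$$dy=-\alpha_ty\,dt+\sigma(X)\,dW,\qquad g(X)-g(v)=\alpha_ty,\qquad \tfrac34\le\frac{\alpha_t}{g'(v)}\le\tfrac43 .$$

Since $\mathbb E\int_0^\infty g(X)\,dt=N$, Itô's formula for $y^2$ gives

$$\mathbb E\int_0^\tau y^2\,dt\lesssim N. \tag{7.2}$$

Define $t_1$ by $v(t_1)=1$. Then $t_1\lesssim L$. Before $t_1\wedge\tau$, concavity gives $g'(v)/g(v)\le1/v\le1$. So the drift of $y^2/g(v)$ is

$$\frac{(g'(v)-2\alpha_t)y^2+\sigma^2(X)}{g(v)}\le1+\frac{g'(v)}{g(v)}\Big(\frac43|y|-\frac{y^2}2\Big)\le3-\frac{g'(v)\,y^2}{4g(v)} .$$

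It follows that

$$\mathbb E\int_0^{t_1\wedge\tau}\frac{y^2}{g(v)}\,dt\lesssim L,\qquad \mathbb E[y_{t_1}^2;\ \tau>t_1]\lesssim L. \tag{7.3}$$

Before $t_1\wedge\tau$, we have

$$(\sigma(X)-\sigma(v))^2\le\frac{(\sigma^2(X)-\sigma^2(v))^2}{\sigma^2(v)}\lesssim\frac{y^2}{g(v)}.$$

After $t_1$, use $(\sigma(X)-\sigma(v))^2\le g(X)+g(v)$. Given the past at $t_1$, the expected integral of this bound over $[t_1,\infty)$ is at most $X_{t_1}+1$. Thus (7.3) yields

$$\mathbb E\int_0^\tau(\sigma(X)-\sigma(v))^2\,dt\lesssim L. \tag{7.4}$$

Now $y-G=-\int_0^\cdot g'(v)(y-G)\,dt+\Upsilon$, where

$$\Upsilon=\int_0^\cdot(\sigma(X)-\sigma(v))\,dW-\int_0^\cdot\big(g(X)-g(v)-g'(v)y\big)\,dt .$$

The last integrand is $O(y^2/N)$ before $\tau$. By the barrier principle, (7.2), (7.4) and Doob's inequality,

$$\mathbb E\sup_{t\le\tau}|y-G|\le2\,\mathbb E\sup_{t\le\tau}|\Upsilon|\lesssim\sqrt L .$$

Finally, (3.5) gives $\mathbb P(\tau<\infty)\lesssim1/N$. The proof of (3.5) also gives $\mathbb E\|G\|^2\le16N$. By Cauchy–Schwarz, $\mathbb E[\|y-G\|;\ \tau<\infty]\lesssim1$. This proves (7.1). $\square$

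## 8. Proof of Corollary 4 and the limit equation

(a) Since $0\le\|V-v\|/N\le1$, convergence in probability to zero is equivalent to convergence in mean. Apply Theorem 1.

(b) Here $\kappa=n/(\kappa_1s_n)$ and $K=n\kappa_{-1}/\kappa_1+\kappa\asymp n$. By (2.1), both $H$ and $A-H$ are of order $n$. So $\Delta\asymp n/s_n$, and $N/\sqrt{KA}$ is bounded. Apply Theorems 1 and 3.

(c) Multiply $N,E,C_0,K,\kappa$ by $n$, rounding the first three down. By the classical law of large numbers [15, Chapter 11, Theorem 2.1], $V/n\to u$ in probability, uniformly on bounded intervals. The rescaled tQSSA curves converge to $v$ uniformly on bounded intervals as well.

All these paths are nonnegative and nonincreasing, and $u$ and $v$ tend to zero. Both convergences are therefore uniform on $[0,\infty)$. The quantity $\Delta$ is continuous and homogeneous of degree one in the five parameters. Divide Theorem 1 by $n$ and let $n\to\infty$. $\square$

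**The limit equation.** In part (b), suppose that $s_n/\sqrt n\to\infty$ and

$$n^{-1/2}(N-nx,\ E-ne)\to(U_0,\tilde e).$$

Let $h_0,D_0$ be $h,D$ with $(E,K)$ replaced by $(e,\kappa_{-1}/\kappa_1)$. Let $\dot z=-h_0(z)$ with $z(0)=x$. We have

$$K/n-\kappa_{-1}/\kappa_1=o(n^{-1/2}),\qquad \rho\to1\text{ uniformly},\qquad \partial_Eh=(u-h)/D.$$

Part (b) and smooth dependence of ODE solutions on parameters give $\sqrt n\,(V/n-z)\Rightarrow U$ on bounded intervals, where $U(0)=U_0$ and

$$dU=-\frac{(e-h_0(z))\,U+(z-h_0(z))\,\tilde e}{D_0(z)}\,dt+\sqrt{h_0(z)}\,dW .$$

Random initial data are handled by conditioning. For $s_n=n$ this is the central limit theorem of [1], with its drift corrected. In particular, the printed equation in [1] has the opposite sign on the term in $U$ and omits a factor $\kappa_1$ in the term in $\tilde e$.

## References

1. A. Ganguly, W. R. KhudaBukhsh. Asymptotic analysis of the total quasi-steady state approximation for the Michaelis–Menten enzyme kinetic reactions. arXiv:2503.20145 (2025).
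2. H.-W. Kang, W. R. KhudaBukhsh, H. Koeppl, G. A. Rempała. Quasi-steady-state approximations derived from the stochastic model of enzyme kinetics. *Bull. Math. Biol.* 81 (2019), 1303–1336.
3. K. Ball, T. G. Kurtz, L. Popovic, G. A. Rempała. Asymptotic analysis of multiscale approximations to reaction networks. *Ann. Appl. Probab.* 16 (2006), 1925–1961.
4. H.-W. Kang, T. G. Kurtz, L. Popovic. Central limit theorems and diffusion approximations for multiscale Markov chain models. *Ann. Appl. Probab.* 24 (2014), 721–759.
5. T. Enger, P. Pfaffelhuber. A unified framework for limit results in chemical reaction networks on multiple time-scales. arXiv:2111.15396.
6. T. G. Kurtz. Strong approximation theorems for density dependent Markov chains. *Stochastic Process. Appl.* 6 (1978), 223–240.
7. P. Thomas, A. V. Straube, R. Grima. The slow-scale linear noise approximation. *BMC Syst. Biol.* 6 (2012), 39.
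8. J. Eilertsen, K. Srivastava, S. Schnell. Stochastic enzyme kinetics and the quasi-steady-state reductions: application of the slow scale linear noise approximation à la Fenichel. *J. Math. Biol.* 85 (2022), 3.
9. J. Eilertsen, W. Stroberg. Timescale disparity and the reduction of the chemical master equation. arXiv:2608.00154 (2026).
10. J. A. M. Borghans, R. J. de Boer, L. A. Segel. Extending the quasi-steady state approximation by changing variables. *Bull. Math. Biol.* 58 (1996), 43–63.
11. A. R. Tzafriri. Michaelis–Menten kinetics at high enzyme concentrations. *Bull. Math. Biol.* 65 (2003), 1111–1129.
12. J. Eilertsen, S. Schnell. The quasi-steady-state approximations revisited. arXiv:1911.03445.
13. J. Eilertsen, S. Schnell, S. Walcher. The unreasonable effectiveness of the total quasi-steady state approximation, and its limitations. *J. Theoret. Biol.* 583 (2024), 111770.
14. A. I. Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. *Trudy Inst. Mat. (Novosibirsk)* 3 (1984), 4–49.
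15. S. N. Ethier, T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
16. S. Chatterjee. A general method for lower bounds on fluctuations of random variables. *Ann. Probab.* 47 (2019), 2140–2171.
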